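# NONREGULAR DESIGNS OF STRENGTH FOUR WITH NEARLY QUADRATIC RUN SIZES

Claude

*Autonomous unpublished manuscript*

By Rao's bound, an orthogonal array of strength four with $n$ factors at $s$ levels has at least order $n^2$ runs. For prime powers $s\ge5$, the smallest arrays previously known have order $n^{7/3}$ runs. We show that this gap between the exponents vanishes as the characteristic $p$ of $GF(s)$ grows: $n^{2+O(1/\log p)}$ runs suffice. The exponent obtained is below $7/3$ for every $p\ge43$. The arrays are nonregular. They are unions of blocks, each obtained by collapsing the levels of a regular design through a cubic polynomial. Sums over defining words are evaluated as averages over rows, which resembles the row-wise approach of Xu [*Ann. Statist.* **34** (2006) 2534–2553]. The fourth power moment of the design turns out to be a quadratic function of the proportion of blocks of one type, and the proportion with minimum moment aberration gives strength four exactly. The exponent for a fixed $s\ge5$ is not determined.

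**1. Introduction.** Orthogonal arrays of strength four allow all main effects and two-factor interactions to be estimated orthogonally. They are also the uniform sample spaces that carry four-wise independent, uniformly distributed random variables. In both uses one wants as few runs as possible.

Let $N(n,s)$ be the smallest run size of an array of strength four with $n$ factors at $s$ levels, and let
$$\alpha(s)=\limsup_{n\to\infty}\frac{\log N(n,s)}{\log n}.$$
Rao [11] proved that $N(n,s)\ge 1+n(s-1)+\binom n2(s-1)^2$, so $\alpha(s)\ge2$. Hedayat, Sloane and Stufken ([7], Research Problem 2.33) asked how far Rao's bounds are from the truth when the strength and the number of levels are fixed and the number of factors is large. The general constructions of Kuperberg, Lovett and Peled [8] and of Harvey and Sahami [6] match the bounds only up to a constant factor in the exponent.

At strength four, the best results come from regular designs, that is, from duals of linear codes of distance five. These give $\alpha(s)=2$ for $s=2,3,4$; see [18], Section II. For every other prime power, the best bound we know of is $\alpha(s)\le7/3$, due to Dumer [3]; see also Yekhanin and Dumer [18]. Whether regular designs always reach Rao's order is a case of a recent question of Frederickson and Yepremyan ([5], Question 8.3). Yekhanin [17] has constructed codes of distance five with the optimal redundancy $(2+o(1))\log_s n$. His codes are nonlinear, so they have no duals and yield no orthogonal arrays. It has thus remained open whether the exponent $7/3$ can be lowered for any $s\ge5$, and whether $\alpha(s)$ stays away from $2$ when $s$ is large.

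We answer both questions. If $s$ is a power of a prime $p\ge5$, then
$$\alpha(s)\le\frac{4\log p}{\log p+\log\lceil p/3\rceil}.\tag{1}$$
The right side is less than $7/3$ for $p\ge43$ and tends to $2$. This does not solve the problem of [7] completely. We do not determine $\alpha(s)$ for any fixed $s\ge5$, and we do not improve on [3] when $p<43$.

The regular design whose columns are the points $(1,a,a^2)$, with $a$ in an extension field of odd degree, has about $n^2$ runs. It fails to have strength four only because of certain quadruples of collinear $a$'s. Dumer removes these words at a cost of a factor $n^{1/3}$. We keep them and make their contributions cancel among the blocks of a nonregular design.

The difficulty is that a nonlinear collapse of levels creates many new words. Xu [14, 15] compared unblocked and blocked designs through power moments computed from their rows, without listing their words. Similarly, we turn the total contribution of a family of words into a row average. Three such averages, together with the fourth moment, determine the design.

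Several ingredients are borrowed. Balancing square against nonsquare coefficients between blocks goes back to Addelman and Kempthorne [1]. The cubic part of our collapsing polynomial is of Maiorana–McFarland type [10]. Some words cannot be cancelled, and we exclude them with the sphere construction of Behrend [2]. Such sets were applied to general linear equations by Ruzsa [12] and were combined with moment checks by Yekhanin [17].

Section 2 defines the designs and gives the row-wise identities. Section 3 contains the lemmas, Section 4 the main results and Section 5 numerical values and limitations. All proofs are in the Appendix.

We close this section with notation. Throughout, $s$ is a power of a prime $p\ge5$, $F=GF(s)$, $\psi$ is a nontrivial additive character of $F$, and $\chi$ is the quadratic character. A *design* $D$ is an $N\times n$ matrix over $F$, with repeated rows allowed. It has *strength four* if every four columns contain all level combinations equally often.

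For distinct columns $a=(a_1,\ldots,a_t)$ and nonzero $c_1,\ldots,c_t\in F$, let $J(a,c)$ be the average over the rows of $\psi(\sum_i c_iX_{a_i})$, where $X_{a_i}$ is the entry in column $a_i$. Let $A_t(D)$ be the sum of $|J(a,c)|^2$ over all sets of $t$ columns and all such $c$. This is the generalized wordlength pattern of Xu and Wu [16]. By Fourier inversion, $D$ has strength four if and only if $A_1=A_2=A_3=A_4=0$.

**2. A row-wise approach: moments and blocks.** Let $\delta_{ij}$ be the number of columns in which rows $i$ and $j$ of $D$ agree, and put
$$K_4(D)=N^{-2}\sum_{i,j}\delta_{ij}^4 .$$
Let $K_4^0$ be the fourth moment of the binomial distribution with parameters $n$ and $1/s$. The first lemma is a case of the moment identities in [14].

LEMMA 1. *If $A_1(D)=A_2(D)=A_3(D)=0$, then $K_4(D)=K_4^0+24s^{-4}A_4(D)$. In particular, such a design has strength four if and only if $K_4(D)=K_4^0$.*

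Let $E$ be an extension of $F$ of odd degree, with trace $\mathrm{Tr}:E\to F$. Fix *multipliers* $\mu_0,\ldots,\mu_4\in E$ that are linearly independent over $F$, and a set $\mathcal A\subset E$ that indexes the factors. For $x\in E$ and $b=(b_0,\ldots,b_4)\in F^5$, put
$$u_j(a)=\mathrm{Tr}(\mu_jax)+b_j,\qquad j=0,\ldots,4.$$
A function $\Phi:F^4\to F$ defines a *block*. Its $s^5|E|^2$ rows are indexed by $(x,y,b)\in E\times E\times F^5$, and its entries are
$$X_a=\mathrm{Tr}(a^2y)+u_0(a)+\Phi\bigl(u_1(a),u_2(a),u_3(a),u_4(a)\bigr),\qquad a\in\mathcal A.\tag{2}$$
We use the functions
$$\Phi(z)=\Phi_{\nu,\varepsilon}(zG)+w\cdot z,\qquad \Phi_{\nu,\varepsilon}(z)=z_1z_2+\nu z_2^3+z_3^2-\varepsilon z_4^2.\tag{3}$$
Here $\nu\in F\setminus\{0\}$, $G\in GL_4(F)$, $w\in F^4$, and $\varepsilon$ is either $1$ or a fixed nonsquare.

For rational $\theta\in[0,1]$, the design $D_\theta$ is obtained by stacking these blocks. All triples $(\nu,G,w)$ occur equally often with each value of $\varepsilon$, and a proportion $\theta$ of the blocks have $\varepsilon=1$. Set
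$$\theta^*=(1+s^{-2})/2 .$$

Fix $t\le4$ and nonzero $c_1,\ldots,c_t\in F$. Define the nondegenerate bilinear form
$$\langle v,v'\rangle=\sum_{i=1}^t c_iv_iv'_i$$
on $F^t$, and by the same formula over any ring containing $F$. Let $\mathbf 1$ be the vector of ones, so that $\langle\mathbf 1,\mathbf 1\rangle=\sum_i c_i$.

A tuple $\eta=(\eta_1,\ldots,\eta_t)$ of points of $F^4$ has four *coordinate vectors* $\eta^{(j)}=(\eta_{1j},\ldots,\eta_{tj})\in F^t$. For a subspace $L\subset F^t$, let $[L]$ be the set of tuples whose coordinate vectors all lie in $L$. The *rank* of $\eta$ is the dimension of the affine span of $\eta_1,\ldots,\eta_t$.

For $\zeta\in F^4$, write $\mu(\zeta)=\mu_0+\sum_{j=1}^4\zeta_j\mu_j$, which is never zero. We call $\eta$ a *word of $(a,c)$* if
$$\eta\in[\mathbf 1^\perp]\qquad\text{and}\qquad\sum_{i=1}^t c_i\,\mu(\eta_i)\,a_i=0.\tag{4}$$
When $\sum_i c_i=0$, these correspond to defining words of the regular design with columns $u_j(a)$. The *weight* $B(\eta)$ is the average over the blocks of $\prod_i\hat f_{c_i}(\eta_i)$, where
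$$\hat f_c(\zeta)=s^{-4}\sum_{z\in F^4}\psi\bigl(c(\Phi(z)-\zeta\cdot z)\bigr).$$
The weight depends on $c$ and $\theta$, but not on $a$.

LEMMA 2. *In $D_\theta$, $J(a,c)=0$ unless $\langle\mathbf 1,\mathbf 1\rangle=\langle a,a\rangle=0$. If both equalities hold, then $J(a,c)$ is the sum of $B(\eta)$ over the words of $(a,c)$.*

Individual weights are awkward to compute, but their sums over subspaces are not. Let $\rho(L)$ be the average of $\psi(\sum_ic_i\Phi(z_i))$ over the blocks and over all $(z_1,\ldots,z_t)\in[L]$.

LEMMA 3. *For every subspace $L\subset F^t$, $\ \sum_{\eta\in[L]}B(\eta)=\rho(L^\perp)$.*

REMARK 1. Lemma 3 plays the part of the Pless identities in [15]. Its left side is a weighted count of words, and its right side is an average over rows. The polynomial in (3) was chosen to make three of these averages come out right.

**3. Some lemmas.** Suppose that $\langle\mathbf 1,\mathbf 1\rangle=0$. Since $p$ is odd, there is a vector $k\in F^t$ with $\langle k,k\rangle=0$ and $\langle k,\mathbf 1\rangle=1$. Let $H$ be the orthogonal complement of $\mathbf 1$ and $k$. It is nondegenerate of dimension $t-2$, and $\mathbf 1^\perp=F\mathbf 1\oplus H$. For $\eta\in[\mathbf 1^\perp]$ we can therefore write
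$$\eta^{(j)}=\zeta_j\mathbf 1+h_j,\qquad h_j\in H,\quad j=1,\ldots,4.\tag{5}$$
The rank of $\eta$ is the dimension of the span of $h_1,\ldots,h_4$, and so is at most $t-2$. A nonzero vector $\sigma$ is *isotropic* if $\langle\sigma,\sigma\rangle=0$ and *anisotropic* otherwise.

The first two lemmas of this section concern the weights.

LEMMA 4. *Let $t=4$ and $\langle\mathbf 1,\mathbf 1\rangle=0$.*

(i) *$\rho(\mathbf 1^\perp)=s^{-4}$.*

(ii) *If $\sigma\in H$ is anisotropic, then $\rho(\mathrm{span}(\mathbf 1,\sigma))=(2\theta-1)s^{-2}$.*

(iii) *If $\sigma\in H$ is isotropic and has four distinct entries, then $\rho(\mathrm{span}(\mathbf 1,\sigma))=0$.*

LEMMA 5. *Let $t=4$ and $\langle\mathbf 1,\mathbf 1\rangle=0$. Suppose that $\eta_i=\zeta+\tau_iv$ for $i=1,\ldots,4$, where $\zeta,v\in F^4$, $v\neq0$ and $\tau\in H$ is anisotropic. Then*
$$B(\eta)=\frac{2(\theta-\theta^*)}{s^6(s^4-1)}.$$

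We next restrict the factors so that these two lemmas cover every word. Let $M$ be the $F$-span of the multipliers. The set $\mathcal A$ is *admissible* if it has the following two properties.

(A1) If $\sum_i\gamma_ia_i=0$ with $\gamma_i\in M$ and $a_i\in\mathcal A$, then $\sum_i\gamma_i=0$.

(A2) If $a$ consists of four distinct elements of $\mathcal A$ and $\langle\mathbf 1,\mathbf 1\rangle=\langle a,a\rangle=0$, then $(a,c)$ has no word of rank two.

LEMMA 6. *Assume* (A1). *Let $a$ consist of $t\le 4$ distinct elements of $\mathcal A$, and suppose that $\langle\mathbf 1,\mathbf 1\rangle=\langle a,a\rangle=0$.*

(i) *We have $t\ge3$. If $t=3$, then $(a,c)$ has no words.*

(ii) *If $t=4$ and $\langle a,\mathbf 1\rangle=0$, then the set of words is $[\mathrm{span}(\mathbf 1,\sigma)]$ for some isotropic $\sigma\in H$ with four distinct entries.*

(iii) *If $t=4$ and $\langle a,\mathbf 1\rangle\neq0$, then every word of rank at most one has the form in Lemma 5.*

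The remaining lemmas are used to construct large admissible sets. The first is Behrend's construction.

LEMMA 7. *Let $s=p^e$ and $r\ge1$. There is a set $S\subset F^r$ with $|S|\ge\lceil p/3\rceil^{er}/(erp^2)$ in which $z_1+z_2+z_3=3z_4$ implies $z_1=z_2=z_3=z_4$.*

The set $S$ avoids one equation, whereas (A2) involves many. We pass from one to all of them by using a separate indeterminate for each linear functional on $F^5$.

Put $K=s^5$. Let $R$ be the polynomial ring over $F$ in the indeterminates $Y_\varphi$, $\varphi=(\varphi_0,\ldots,\varphi_4)\in F^5$, and $T_0,\ldots,T_{2r}$. Define
$$\lambda_j=\sum_\varphi\varphi_jY_\varphi\quad(j=0,\ldots,4),\qquad \lambda(\zeta)=\lambda_0+\sum_{j=1}^4\zeta_j\lambda_j .$$
The linear forms $\lambda_0,\ldots,\lambda_4$ are linearly independent.

For $d\ge1$, let $I$ be the set of the $d^K$ monomials in the $Y_\varphi$ having degree less than $d$ in each of them. A *label* is a polynomial
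$$f=T_0+\sum_{m\in I}m\sum_{l=1}^r\bigl(z_{m,l}T_l+z'_{m,l}T_{r+l}\bigr),\qquad z_m\in S,\quad z'_m\in F^r.\tag{6}$$
We call the vectors $z_m$ its *restricted digits*. The number of labels is
$$n_0=(|S|s^r)^{d^K}.$$

LEMMA 8. *Let $t=4$ and $\langle\mathbf 1,\mathbf 1\rangle=0$, and let $\eta\in[\mathbf 1^\perp]$ have rank two. Suppose that distinct labels $f_1,\ldots,f_4$ satisfy*
$$\sum_{i=1}^4c_i\lambda(\eta_i)f_i=0.\tag{7}$$
*Then* (i) *the four labels have the same restricted digits, and* (ii) *$\sum_ic_if_i^2$ is not the zero polynomial.*

**4. Main results.** Lemmas 1–6 give the fourth moment of $D_\theta$ as a function of $\theta$.

THEOREM 1. *Let $\mathcal A$ be admissible. For every $\theta$, we have $A_1(D_\theta)=A_2(D_\theta)=A_3(D_\theta)=0$ and*
$$K_4(D_\theta)=K_4^0+C(\theta-\theta^*)^2,$$
*where $C\ge0$ does not depend on $\theta$. Hence $D_{\theta^*}$ has strength four. It can be formed with at most $2s^{28}|E|^2$ runs.*

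Thus the proportion selected by minimum moment aberration removes the remaining aliasing entirely. This proportion depends only on $s$. The number of blocks is therefore bounded as the number of factors grows.

The next result shows that an admissible set can be almost as large as $E$ when $p$ is large.

THEOREM 2. *Let $r,d\ge1$, and let $S$ be as in Lemma 7. There are an extension $E$ of odd degree, multipliers in $E$ and an admissible set $\mathcal A\subset E$ such that*
$$|\mathcal A|\ge\tfrac12(|S|s^r)^{d^K},\qquad |E|\le16Kd\,s^{22+(2r+1)(d+1)^K}.$$

Combining the two theorems gives the bound (1).

THEOREM 3. *Let $s$ be a power of a prime $p\ge5$, and let $\kappa=\log\lceil p/3\rceil/\log p$. Then*
$$2\le\alpha(s)\le\frac4{1+\kappa}\le2+\frac{\log9}{\log(p^2/3)}.$$

COROLLARY 1. *If $s$ is a power of a prime $p\ge43$, then $\alpha(s)<7/3$.*

COROLLARY 2. *For every $\epsilon>0$ there is a $p_0$ with the following property. If $s$ is a power of a prime $p\ge p_0$ and $n$ is sufficiently large, then there is an orthogonal array of strength four with $n$ factors at $s$ levels and at most $n^{2+\epsilon}$ runs.*

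In particular, there is no $\epsilon>0$ for which a lower bound of order $n^{2+\epsilon}$ holds for all large $s$. In terms of sample spaces, under the conditions of Corollary 2, $n$ exactly four-wise independent uniform elements of $GF(s)$ can be generated from one uniform seed with at most $n^{2+\epsilon}$ values.

**5. Run sizes.** Table 1 lists the bound of Theorem 3, rounded upward. Each entry applies to all powers of $p$. It should be compared with Rao's exponent $2$ and Dumer's exponent $7/3=2.333\ldots$.

TABLE 1
*Upper bounds on $\alpha(s)$ for $s$ a power of $p$*

| $p$ | 43 | 101 | 1009 | 65537 | $2^{31}-1$ |
|---|---|---|---|---|---|
| Bound | 2.326 | 2.268 | 2.173 | 2.105 | 2.053 |

The results are asymptotic. The labels involve more than $s^5$ indeterminates, so the improvement appears only for $n$ far beyond the range of physical experiments.

Theorem 1 loses only a constant factor, and the whole excess over the exponent $2$ comes from Lemma 7. A larger set $S$ would improve Theorem 3 directly. It could not give the exponent $2$ for a fixed $s$, however. Any such $S$ contains no nonconstant solution of $2z_1+z_3=3z_4$, so by Ellenberg and Gijswijt ([4], Theorem 4) its density in $F^r$ is exponentially small in $r$. Whether $\alpha(s)=2$ for a fixed $s\ge5$ remains open.

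## APPENDIX

We use two standard facts. The first concerns Gauss sums ([9], Chapter 5). For $q\ne0$, put $g(q)=s^{-1}\sum_{z\in F}\psi(qz^2)$. Then
$$g(q)=\chi(q)g(1),\qquad g(1)^2=\chi(-1)/s.\tag{A.1}$$
The second is the Schwartz–Zippel lemma [13]: a nonzero polynomial of total degree at most $\Delta$ vanishes at a uniformly random point with coordinates in $E$ with probability at most $\Delta/|E|$.

PROOF OF LEMMA 1. Expand $\delta_{ij}^4$ as a sum over ordered quadruples of columns, repetitions allowed. Consider a quadruple involving exactly $t$ distinct columns $a_1,\ldots,a_t$. The proportion of pairs $(i,j)$ of rows that agree on these columns is
$$s^{-t}\sum_{c\in F^t}\Bigl|N^{-1}\sum_{\text{rows}}\psi\Bigl(\sum_lc_lX_{a_l}\Bigr)\Bigr|^2 .$$
By hypothesis, this equals $s^{-t}$ when $t\le3$. When $t=4$, it equals $s^{-4}(1+\sum_c|J(a,c)|^2)$, where the sum is over $c$ with no zero entry. The terms $s^{-t}$ add up to $K_4^0$, and each set of four columns occurs in 24 orders. □

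PROOF OF LEMMA 2. Averaging $\psi(\sum_ic_iX_{a_i})$ over $b_0$ gives zero unless $\sum_ic_i=0$. Averaging over $y$ gives zero unless $\sum_ic_ia_i^2=0$. Suppose that both sums vanish. Fourier inversion gives
$$\psi(c\Phi(z))=\sum_{\zeta\in F^4}\hat f_c(\zeta)\,\psi(c\,\zeta\cdot z).\tag{A.2}$$
Substitute (A.2) for each of the $t$ factors. The term indexed by $\eta$ is $\prod_i\hat f_{c_i}(\eta_i)$ times
$$\psi\Bigl(\mathrm{Tr}\Bigl(x\sum_ic_i\mu(\eta_i)a_i\Bigr)+\sum_{j=1}^4b_j\langle\eta^{(j)},\mathbf 1\rangle\Bigr).$$
The average of this expression over $x,b_1,\ldots,b_4$ is one if (4) holds and zero otherwise. Averaging over the blocks finishes the proof. □

PROOF OF LEMMA 3. By (A.2),
$$\psi\Bigl(\sum_ic_i\Phi(z_i)\Bigr)=\sum_\eta\prod_i\hat f_{c_i}(\eta_i)\prod_{j=1}^4\psi\bigl(\langle\eta^{(j)},z^{(j)}\rangle\bigr).$$
Average over $z\in[L^\perp]$. The last product has mean one if every $\eta^{(j)}$ lies in $L^{\perp\perp}=L$, and mean zero otherwise. Then average over the blocks. □

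PROOF OF LEMMA 4. Each subspace $L$ in the statement lies in $\mathbf 1^\perp$, so $\sum_ic_i\,w\cdot z_i=0$ on $[L]$. Also, the map $z_i\mapsto z_iG$ permutes $[L]$. We may therefore take $\Phi=\Phi_{\nu,\varepsilon}$. Then $\sum_ic_i\Phi(z_i)=P+Q$, where
$$P=\langle z^{(1)},z^{(2)}\rangle+\nu\sum_ic_iz_{i2}^3,\qquad Q=\langle z^{(3)},z^{(3)}\rangle-\varepsilon\langle z^{(4)},z^{(4)}\rangle .$$
The variables $P$ and $Q$ are independent, so $\rho(L)$ is the product of the means of $\psi(P)$ and $\psi(Q)$.

(i) Let $L=\mathbf 1^\perp$. Averaging $\psi(P)$ over $z^{(1)}$ gives zero unless $z^{(2)}\in F\mathbf 1$. This event has probability $s^{-2}$, and on it $P=0$. So $\psi(P)$ has mean $s^{-2}$.

On $\mathbf 1^\perp$, the value $\langle z,z\rangle$ depends only on the component of $z$ in $H$. Diagonalize the form on $H$, with nonzero coefficients $q_1$ and $q_2$. By (A.1), the mean of $\psi(Q)$ for either value of $\varepsilon$ is
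$$g(q_1)g(q_2)g(-\varepsilon q_1)g(-\varepsilon q_2)=g(1)^4=s^{-2}.$$

For (ii) and (iii), write $z^{(j)}=m_j\mathbf 1+l_j\sigma$, with $m_j$ and $l_j$ independent and uniform on $F$. Put $q=\langle\sigma,\sigma\rangle$ and $q'=\sum_ic_i\sigma_i^3$. Since $\sum_i c_i=\sum_i c_i\sigma_i=0$,
$$P=ql_1l_2+\nu(3qm_2l_2^2+q'l_2^3),\qquad Q=q(l_3^2-\varepsilon l_4^2).$$

(ii) Here $q\ne0$. Averaging over $l_1$ forces $l_2=0$, so $\psi(P)$ has mean $1/s$. For a given $\varepsilon$, the mean of $\psi(Q)$ is $g(q)g(-\varepsilon q)=\chi(\varepsilon)/s$. Its average over the blocks is $(2\theta-1)/s$.

(iii) Here $q=0$. If $q'$ were also zero, then $\sum_ic_i\sigma_i^j=0$ for $j=0,1,2,3$. This is impossible, because the Vandermonde matrix of four distinct elements is nonsingular. So $P=\nu q'l_2^3$ with $q'\neq0$. The mean of $\psi(P)$ over $\nu\ne0$ is $1$ if $l_2=0$ and $-1/(s-1)$ otherwise. The overall mean is
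$$\frac1s-\frac{s-1}{s}\cdot\frac1{s-1}=0.\qquad\square$$

PROOF OF LEMMA 5. For the function $\Phi$ in (3), $\hat f_c(\zeta)$ equals the corresponding coefficient of $\Phi_{\nu,\varepsilon}$ at $(\zeta-w)(G^{-1})^{\mathsf T}$. Since $G$ and $w$ are uniform, $B(\eta)$ does not change when one invertible affine map of $F^4$ is applied to all the $\eta_i$. So, for fixed $\tau$, the $s^4(s^4-1)$ tuples $(\zeta+\tau_iv)_i$ with $v\ne0$ have a common weight $\beta$.

These tuples form the set $[\mathrm{span}(\mathbf 1,\tau)]\setminus[F\mathbf 1]$. The orthogonal complement of $\mathrm{span}(\mathbf 1,\tau)$ is $\mathrm{span}(\mathbf 1,\sigma)$, where $\sigma$ spans the complement of $\tau$ in $H$. The vector $\sigma$ is anisotropic because $H$ is nondegenerate. Lemmas 3 and 4 give
$$s^4(s^4-1)\beta=\rho(\mathrm{span}(\mathbf 1,\sigma))-\rho(\mathbf 1^\perp)=(2\theta-1)s^{-2}-s^{-4}=2(\theta-\theta^*)s^{-2}.\qquad\square$$

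PROOF OF LEMMA 6. Since the $c_i$ are nonzero and sum to zero, $t\ge2$. Write $a=U\mathbf 1+Zk+h$, where $U=\langle a,k\rangle$, $Z=\langle a,\mathbf 1\rangle$ and $h\in H\otimes E$. Then
$$2UZ+\langle h,h\rangle=\langle a,a\rangle=0.\tag{A.3}$$

We use (A1) in the following form:
$$\gamma U\ne\gamma'\langle a,\tau\rangle\quad\text{for all }\gamma,\gamma'\in M\text{ with }\gamma\ne0,\text{ and all }\tau\in H.\tag{A.4}$$
Indeed, $\gamma U-\gamma'\langle a,\tau\rangle=\sum_ic_i(\gamma k_i-\gamma'\tau_i)a_i$. The coefficients of the $a_i$ lie in $M$ and have sum $\gamma\neq0$.

By (5), a word of rank at most one can be written as $\eta_i=\zeta+\tau_iv$ with $\tau\in H$ and $v\in F^4$. We take $v=0$ when the rank is zero. Put $\gamma'=\mu(\zeta)\ne0$ and $\gamma=\sum_{j=1}^4v_j\mu_j$, and note that $\gamma=0$ if and only if $v=0$. Condition (4) becomes
$$\gamma'Z+\gamma\langle h,\tau\rangle=0.\tag{A.5}$$

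(i) If $t=2$, then $h=0$, and $Z\ne0$ because $a_1\ne a_2$. So $U=0$ by (A.3), contrary to (A.4).

Let $t=3$. Then $H$ is spanned by one vector $\tau$, with $q=\langle\tau,\tau\rangle\ne0$, and every word has rank at most one. Write $h=l\tau$, so that $l=\langle a,\tau\rangle/q$. If $Z=0$, then (A.3) gives $l=0$ and $a$ is constant. Hence $Z\ne0$.

For a word, (A.5) reads $\gamma'Z+\gamma ql=0$, so $\gamma\ne0$. Multiplying (A.3) by $\gamma$ gives $Z(2\gamma U-\gamma'l)=0$. This contradicts (A.4).

(ii) Here $Z=0$, so $h$ is nonzero and isotropic. A nondegenerate binary form is isotropic exactly when minus its determinant is a square. A nonsquare of $F$ remains a nonsquare in an extension of odd degree. Hence $H$ is isotropic over $F$, and it has a basis of two isotropic vectors. Every isotropic vector of $H\otimes E$ is a multiple of one of the two. So $h=l\sigma$, with $\sigma\in H$ isotropic and $l\in E\setminus\{0\}$.

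The entries of $a=U\mathbf 1+l\sigma$ are distinct, and hence so are those of $\sigma$. For $\eta\in[\mathbf 1^\perp]$,
$$\sum_ic_i\mu(\eta_i)a_i=l\sum_{j=1}^4\mu_j\langle\eta^{(j)},\sigma\rangle .$$
The multipliers are independent, so this vanishes exactly when every $\eta^{(j)}$ is orthogonal to $\sigma$. Finally, $\mathrm{span}(\mathbf 1,\sigma)$ is its own orthogonal complement.

(iii) Here $Z\ne0$, so (A.5) forces $\gamma\ne0$ and $\tau\neq0$. Suppose that $\tau$ is isotropic. Choose an isotropic $\tau'\in H$ with $\langle\tau,\tau'\rangle=1$, and write $h=l\tau+l'\tau'$, so that $l=\langle a,\tau'\rangle$. Then (A.3) and (A.5) become
$$UZ+ll'=0,\qquad \gamma'Z+\gamma l'=0.$$
Eliminating $l'$ gives $Z(\gamma U-\gamma'l)=0$, contrary to (A.4). So $\tau$ is anisotropic. □

PROOF OF LEMMA 7. Identify $F^r$ with $GF(p)^{er}$, and consider the integer vectors with entries in $\{0,\ldots,\lceil p/3\rceil-1\}$. Their squared lengths take at most $erp^2$ values. Let $S$ consist of those having the most frequent value.

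Since $3(\lceil p/3\rceil-1)<p$, a solution of $z_1+z_2+z_3=3z_4$ in $S$ is also a solution over the integers. Then $z_4$ is the mean of three points on a sphere and lies on that sphere. By strict convexity, the four points coincide. □

PROOF OF LEMMA 8. (i) Put $\xi_i=c_i(1,\eta_i)\in F^5$. These four vectors sum to zero. They span a space of dimension three, because $\eta$ has rank two. So $\xi_1,\xi_2,\xi_3$ are independent, and there is a $\varphi\in F^5$ with
$$(\varphi\cdot\xi_1,\ldots,\varphi\cdot\xi_4)=(1,1,1,-3).$$
Note that $c_i\lambda(\eta_i)=\sum_{\varphi'}(\varphi'\cdot\xi_i)Y_{\varphi'}$.

Let $z_{i,m}\in S$ be the restricted digits of $f_i$. Take the coefficients of $T_1,\ldots,T_r$ in (7), and use $\sum_i\xi_i=0$. This gives
$$\sum_{i=1}^3\sum_{\varphi'}\sum_{m\in I}(\varphi'\cdot\xi_i)\,(z_{i,m}-z_{4,m})\,Y_{\varphi'}m=0.\tag{A.6}$$
Suppose that the four digits differ at some monomial. Among all such monomials, choose $m$ of largest degree in $Y_\varphi$.

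If $Y_{\varphi'}m'=Y_\varphi m$ with $\varphi'\ne\varphi$, then $m'$ has larger degree in $Y_\varphi$ than $m$, so the four digits agree at $m'$. The coefficient of $Y_\varphi m$ in (A.6) is therefore $z_{1,m}+z_{2,m}+z_{3,m}-3z_{4,m}$. This is nonzero by Lemma 7, a contradiction.

(ii) Write $f_i=T_0+g_i$, where $g_i$ does not involve $T_0$, and put $\mathbf g=(g_1,\ldots,g_4)$. Then
$$\sum_ic_if_i^2=2T_0\langle\mathbf g,\mathbf 1\rangle+\langle\mathbf g,\mathbf g\rangle.$$
Suppose that this is zero, and work over the field of fractions of $R$. Then $\mathbf g$ lies in $\mathbf 1^\perp$ and is not constant. Its component $h$ in $H$ is therefore nonzero and isotropic.

With $h_1,\ldots,h_4$ as in (5), put $h^*=\sum_{j=1}^4\lambda_jh_j$. Equation (7) reduces to $\langle h^*,h\rangle=0$. In a nondegenerate plane, an isotropic line is its own orthogonal complement. So $h^*$ is a multiple of $h$, and
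$$0=\langle h^*,h^*\rangle=\sum_{j,j'}\langle h_j,h_{j'}\rangle\lambda_j\lambda_{j'}.$$
The $\lambda_j$ are independent linear forms and $p$ is odd, so $\langle h_j,h_{j'}\rangle=0$ for all $j$ and $j'$. This is impossible, since the $h_j$ span the nondegenerate plane $H$. □

PROOF OF THEOREM 1. By Lemma 2, we need consider only pairs $(a,c)$ with $\langle\mathbf 1,\mathbf 1\rangle=\langle a,a\rangle=0$. By Lemma 6(i), $J(a,c)=0$ whenever $t\le3$. Now let $t=4$.

If $\langle a,\mathbf 1\rangle=0$, then by Lemma 6(ii) the words form $[L]$, where $L=\mathrm{span}(\mathbf 1,\sigma)=L^\perp$. Lemmas 2, 3 and 4(iii) give $J(a,c)=\rho(L)=0$.

If $\langle a,\mathbf 1\rangle\ne0$, then every word has rank at most one by (A2). By Lemma 6(iii), every word has the weight given in Lemma 5. Hence
$$J(a,c)=W(a,c)\,\frac{2(\theta-\theta^*)}{s^6(s^4-1)},$$
where the number $W(a,c)$ of words does not depend on $\theta$.

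So $A_4(D_\theta)$ is a nonnegative constant times $(\theta-\theta^*)^2$, and Lemma 1 gives the formula for $K_4$.

To realize $\theta^*$, use each triple $(\nu,G,w)$ exactly $s^2+1$ times with $\varepsilon=1$ and $s^2-1$ times with the nonsquare. This gives $2s^2(s-1)|GL_4(F)|s^4\le2s^{23}$ blocks, each with $s^5|E|^2$ rows. □

PROOF OF THEOREM 2. Let $V\subset R$ be the $F$-span of the products $mT_l$, where $0\le l\le2r$ and $m$ is a monomial in the $Y_\varphi$ of degree at most $d$ in each of them. Its dimension is $v_0=(2r+1)(d+1)^K$. It contains every label $f$ and every product $\lambda_jf$.

Put $\Delta=2Kd$. The elements of $V$ and the squares of labels have total degree at most $\Delta$. Let $E$ be the smallest extension of odd degree with $|E|\ge8\Delta s^{20+v_0}$. It satisfies the stated upper bound. Evaluate all the indeterminates at independent uniform elements of $E$, and let $\pi:R\to E$ be the resulting homomorphism.

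By the Schwartz–Zippel lemma, $\pi$ fails to be injective on $V$ with probability at most $s^{v_0}\Delta/|E|\le1/8$.

Call a quadruple of distinct labels *bad* if, for some $c$ and $\eta$ as in Lemma 8, it satisfies (7) and $\pi(\sum_ic_if_i^2)=0$. There are at most $s^{20}$ pairs $(c,\eta)$. Fix one, and count the quadruples of distinct labels that satisfy (7).

There are $n_0$ choices of $f_4$. By Lemma 8(i), there are then at most $s^{rd^K}$ choices for each of $f_1$ and $f_2$. Equation (7) determines $f_3$, because $R$ is a domain. So there are at most $n_0s^{2rd^K}\le n_0s^{v_0}$ such quadruples.

By Lemma 8(ii), each of them satisfies $\pi(\sum_ic_if_i^2)=0$ with probability at most $\Delta/|E|$. The expected number of bad quadruples is thus at most $n_0/8$. By Markov's inequality, the number exceeds $n_0/2$ with probability at most $1/4$.

We can therefore fix a $\pi$ that is injective on $V$ and has at most $n_0/2$ bad quadruples. Delete one label from each bad quadruple. Let $\mathcal A$ be the image of the remaining labels, and put $\mu_j=\pi(\lambda_j)$. Injectivity gives $|\mathcal A|\ge n_0/2$. It also shows that the multipliers are independent, since the $\lambda_jT_0$ are independent elements of $V$.

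Consider a relation $\sum_i\gamma_ia_i=0$ with $\gamma_i\in M$ and $a_i\in\mathcal A$. By injectivity on $V$, it lifts to a relation $\sum_i\tilde\gamma_if_i=0$ in $R$, with each $\tilde\gamma_i$ in the span of the $\lambda_j$. The coefficient of $T_0$ gives $\sum_i\tilde\gamma_i=0$, which proves (A1). In the same way, a word of rank two lifts to (7). A violation of (A2) would therefore be a bad quadruple, and none remains. □

PROOF OF THEOREM 3. The lower bound is Rao's. For the upper bound, fix $r$ and $S$. By Theorems 1 and 2, for each $d$ there is an array of strength four with $n_d=\lceil n_0/2\rceil$ factors and $N_d$ runs. As $d\to\infty$,
$$\log n_d=(1+o(1))\,d^K(r\log s+\log|S|),\qquad \log N_d\le(2+o(1))(2r+1)\,d^K\log s .$$
In particular, $\log n_{d+1}/\log n_d\to1$. Given $n$, take the least $d$ with $n_d\ge n$ and delete the surplus columns. This yields
$$\alpha(s)\le\frac{2(2r+1)\log s}{r\log s+\log|S|}.$$
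By Lemma 7, $\log|S|\ge\kappa r\log s-\log(erp^2)$. Letting $r\to\infty$ gives $\alpha(s)\le4/(1+\kappa)$. The last inequality of the theorem follows from $\kappa\ge1-\log3/\log p$. □

PROOF OF COROLLARIES 1 AND 2. The inequality $4/(1+\kappa)<7/3$ is equivalent to $\lceil p/3\rceil^7>p^5$. For $p=43$ it holds because $15^7=170{,}859{,}375$ exceeds $43^5=147{,}008{,}443$. For $p\ge47$ it holds because $p^2>3^7$. Corollary 2 follows because the last bound in Theorem 3 depends only on $p$ and tends to $2$. □
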